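\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\qed}{\hfill\ensuremath{\square}\medskip}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Optimal estimates of the field enhancement and plasmon resonances for bow-tie structures of dielectric and metallic inclusions}
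\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the field enhancement in the gap of a bow-tie structure whose inclusions have a finite permittivity $k$, which may be positive, negative or complex. The structure is planar, or a pair of bodies of revolution with conical tips in any dimension. The estimate is two-sided. It is uniform in the width $\e$ of the gap and in $k$, up to the perfect conductor and across the plasmon resonances. We also locate the resonances. In two dimensions their number grows like $|\log\e|$, and the first ones move to infinity like $-|\log\e|^2$. For symmetric cones in three dimensions they fill a bounded band, in which the field is at least of order $\e^{-3/2}$. Finally, we show that at high contrast the blow-up exponent of the right-angled bow-tie is asymptotically the best among all planar shapes.
\end{abstract}

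\section{Introduction}

Two inclusions whose vertices face each other across a narrow gap form a bow-tie structure. Such structures are made of metals or dielectrics in order to concentrate an electric field, and the question is how strong the field becomes. Let $\Omega_1,\Omega_2\subset\R^n$ be the inclusions, $\e$ their distance, and $k$ their relative permittivity. In the quasi-static approximation the potential solves
\beq\label{main}
\begin{cases}
\nabla\cdot(\sigma\nabla u)=0 &\mbox{in }\R^n,\\
u(X)-h(X)=O(|X|^{1-n}) &\mbox{as }|X|\to\infty,
\end{cases}
\eeq
where $\sigma=k$ in $\Omega_1\cup\Omega_2$, $\sigma=1$ elsewhere, and the applied potential $h$ is harmonic in $\R^n$. A dielectric has $k>0$. A metal at optical frequencies has $\re k<0$ and a small imaginary part. The value $k=\infty$ stands for perfect conductors: then $u$ is constant on each $\Omega_j$ and has no flux through $\partial\Omega_j$.

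For smooth inclusions the field stays bounded if $0<k<\infty$ is fixed \cite{LV}. For smooth, strictly convex perfect conductors it is of order $\e^{-1/2}$ in two dimensions \cite{AKL,Y} and $(\e|\log\e|)^{-1}$ in three \cite{BLY}; see \cite{DY} for a survey. Kang and Yun \cite{KY} treated the planar bow-tie with $k=\infty$. They proved that near the vertex $V_j$, of aperture $\alpha_j$, the field is of size
\beq\label{KY}
\frac1{\e|\log\e|}\Big(\frac{|X-V_j|}{\e}\Big)^{\beta_j-1},\qquad \beta_j=\frac{\pi}{2\pi-\alpha_j}.
\eeq
They studied the field of an emitter near the same structure in \cite{KY2}.

Less is known for real materials. For negative $k$ the problem has resonances, which correspond to eigenvalues of the Neumann--Poincar\'e operator. Corners and conical tips also produce essential spectrum \cite{PP,BZ,HP}. Bonnetier, Dapogny, Triki and Zhang \cite{BDTZ} showed that the eigenvalues of a planar bow-tie become dense outside the essential spectrum as $\e\to0$. For dielectrics, Bille-Lauridsen and M{\o}rk \cite{BM} explain the enhancement by a scaling argument and numerical simulations. We are not aware of a proof of an optimal estimate for a finite $k$, or of an asymptotic formula for the resonances. This paper provides both.

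The answer is a single formula. Put $L=|\log\e|$, and let $\Sigma_\e$ be the set of resonant values of $1/k$. Let $\zeta=\zeta(k)$ be the leading exponent of the two touching cones, which is determined by an ordinary differential equation. We prove that an applied field along the axis is amplified in the gap by a factor comparable to
\beq\label{M}
M_\e(k):=\e^{\re\zeta-n/2}\Big(\tau+\frac{\tau^2}{L\,\dist(1/k,\Sigma_\e)}\Big),\qquad \tau:=|\zeta|+\frac1L
\eeq
(Theorem \ref{thm:main}). This holds uniformly for $1/k$ in compact subsets of an open set $\cU$, from which a discrete set is removed. It covers all $k\in(0,\infty]$ and all complex $k$ of large modulus, without exception. In the plane, and for symmetric cones in space, $\cU$ also covers the negative half-line $k<-\kappa$, which ends where the individual vertices produce essential spectrum. Here are some consequences.

\begin{itemize}
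\item For $n=2$ and $k\ge1$ we have $\zeta\simeq k^{-1/2}$ and $M_\e\simeq\e^{\zeta-1}(k^{-1/2}+L^{-1})$. So the factor $(\e L)^{-1}$ in \eqref{KY} is correct precisely when $k\gtrsim L^2$. Theorem \ref{thm:vertex} extends \eqref{KY} itself to finite and complex $k$.

\item For $n=2$ the resonances of large modulus are
\beq\label{kj}
k_j=-\frac{c_*L^2}{\pi^2j^2}\Big(1+O\Big(\frac1L+\frac{j^2}{L^2}\Big)\Big),\qquad c_*=\frac{4(\alpha_1+\alpha_2)}{\alpha_1\alpha_2(2\pi-\alpha_1-\alpha_2)},
\eeq
for $1\le j\lesssim L$ (Theorem \ref{thm:res}). If $1/k=(1+i/q)/k_j$ with a quality factor $q\ge j$, then $M_\e\simeq q/(\e L)$. A resonant metal thus beats the perfect conductor by its quality factor.

\item For symmetric cones with $n=3$ there is a threshold $k_*>\kappa$. As a real $k$ increases from $-\infty$ to $-k_*$, the blow-up rate rises from $\e^{-1}$ to $\e^{-3/2}$. In the band $-k_*<k<-\kappa$ the resonances have spacing $1/L$, and $M_\e\gtrsim\e^{-3/2}$.
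\end{itemize}

The proof uses Kondratiev's theory \cite{K,KMR} and the method of compound asymptotic expansions \cite{MNP}. The use of reflections for sign-changing coefficients goes back to \cite{BCC}. Oscillation in $\log\e$ at a fixed negative contrast was found for a rounded corner by Chesnel, Claeys and Nazarov \cite{CCN}. Three further difficulties arise here. The equation degenerates at $k=\infty$, where for $n=2$ two exponents also collide. The estimate must survive arbitrarily close to a resonance. And the leading constants must be shown not to vanish. We pass to the stream function, whose equation is regular at $1/k=0$, and reduce the problem to one holomorphic function of $1/k$. The zeros of this function are the resonances, and its reciprocal gives the enhancement.

Section \ref{sec:corner} introduces the structure and its exponents. Section \ref{sec:cone} studies the limit problems, and section \ref{sec:rep} joins them into a representation of the solution. The main theorems are stated and proved in section \ref{sec:main}. Section \ref{sec:shape} compares the bow-tie with arbitrary shapes.

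We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. The constant may depend on the shapes and on a compact set containing $1/k$, but not on $\e$, $k$ or $h$.

\section{Corner singularities}\label{sec:corner}

Let $n\ge2$ and $\nu=(n-2)/2$. All sets and potentials, including $h$, are invariant under rotations about the $x$-axis (for $n=2$, under reflection in it). We draw them in the half-plane $H=\{X=(x,y):y>0\}$, where $y$ is the distance to the axis. Polar coordinates are $(r,\theta)$, and $t=\log r$.

Let $\theta_j=\alpha_j/2\in(0,\pi/2]$ with $\theta_0:=\pi-\theta_1-\theta_2>0$, and define the cones
$$
C_1=\{\theta>\pi-\theta_1\},\qquad C_2=\{\theta<\theta_2\}.
$$
Let $D_1\subset\{x<0\}$ and $D_2\subset\{x>0\}$ be bounded domains whose closures meet only at the origin $O$. We assume that $D_j=C_j$ in the ball $B_2$. We also assume that $\partial D_j$ is smooth except at $O$, and is generated by a simple arc which runs from $O$ to another point of the axis. With $S_j=((-1)^j/2,0)$ and $V_j=\e S_j$, put
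$$
\Omega_j=D_j+V_j,\qquad \Gamma_j=C_j+S_j .
$$
We write $\Omega=\Omega_1\cup\Omega_2$, and similarly $\Gamma$, $D$, $C$. Thus $\Omega$ is the bow-tie, $D$ is its limit as $\e\to0$, and $\Gamma$ is the limit of $\Omega/\e$. For any of these sets $G$, we call $H\setminus\overline G$ the \emph{matrix}.

Put $\eta=1/k$ and $dm=y^{-2\nu}dxdy$. Define the stream function $v$ by
\beq\label{stream}
\sigma\nabla u=y^{-2\nu}(\partial_yv,-\partial_xv),\qquad v=0\mbox{ on the axis}.
\eeq
The integral of $|\sigma\nabla u|^2$ over a set in $\R^n$ is a fixed multiple of $\int|\nabla v|^2dm$. Let $a=\eta$ in $G$ and $a=1$ in the matrix. We say that $v$ is a \emph{solution} for $G$ if
\beq\label{eqv}
\int_Ha\nabla v\cdot\nabla\varphi\,dm=0\quad(\varphi\in C_c^\infty(H)),\qquad
\int_G\nabla v\cdot\nabla\varphi\,dm=0\quad(\varphi\in C_c^\infty(G)).
\eeq
For $G=\Omega$ this is equivalent to the equation in \eqref{main}. If $\eta\ne0$, the first condition says that $\nabla u$ is curl-free, and it implies the second. If $\eta=0$, the first says that $u$ is constant on $\partial\Omega_j$, and the second extends $v$ into $\Omega_j$. The flux through $\partial\Omega_j$ is zero because $v$ vanishes at both ends of the generating arc.

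If $D_1$ is the mirror image of $D_2$, we may restrict everything to functions $v$ which are even in $x$, that is, to potentials which are odd in $x$. We call this the \emph{symmetric case}. All proofs below respect this restriction.

Let $G$ be $C$, $C_1$ or $C_2$. The function $r^{\nu+z}\psi(\theta)$ is a solution if and only if, with $\mu=z^2-\nu^2$,
\beq\label{ode}
-\psi''+2\nu\cot\theta\,\psi'=\mu\psi,\qquad \psi(0)=\psi(\pi)=0,\qquad \psi_+=\psi_-,\quad\psi_+'=\eta\psi_-'.
\eeq
The last two conditions are imposed at the edges of $G$, and $+$ denotes the matrix side. If there is such a $\psi\ne0$, we call $\mu$ an \emph{eigenvalue} and $\pm z$ \emph{exponents} of $G$.

Put $d\omega=(\sin\theta)^{-2\nu}d\theta$. An eigenvalue with a one-dimensional eigenspace is (algebraically) simple if $\int a\psi^2d\omega\neq0$, as one sees by testing the equation of a Jordan chain with $\psi$. Along an analytic curve of eigenpairs,
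\beq\label{hadamard}
d\eta\int_G(\psi'^2-\mu\psi^2)\,d\omega=d\mu\int a\psi^2d\omega .
\eeq
If $\mu\le0$ is an eigenvalue, testing with $\overline\psi$ shows that $\eta\le0$. In particular, exponents on the imaginary axis occur only for $\eta\le0$.

We call $\eta\in\C\setminus\{-1\}$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] Neither $C_1$ nor $C_2$ has an exponent on the imaginary axis.
\item[(A2)] $C$ has a simple eigenvalue $\mu(\eta)$ whose exponents $\pm\zeta$, $\re\zeta\ge0$, are the only exponents of $C$ in the strip $|\re z|\le\re\zeta$.
\end{itemize}
The admissible set is open (see Lemma \ref{lem:cone}). Let $\cU$ be its component containing $0$. The eigenvalue $\mu(\eta)$ is holomorphic in $\cU$, and we choose its eigenfunction $\psi$ locally holomorphic in $\eta$ and real for real $\eta$. By \eqref{hadamard},
\beq\label{muprime}
\mu'(\eta)\ne0\quad\mbox{whenever }\mu(\eta)\le0 .
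\eeq

Suppose $\eta=-s<0$ and $p\ge\nu$. Then $-p^2$ is an eigenvalue of $C_j$ for exactly one value $s=s_j(p)>0$, namely the ratio of the two one-sided logarithmic derivatives at the edge. Define $\kappa\ge1$ by
$$
1/\kappa=\min\{1,\ \inf\{s_j(p):p\ge\nu,\ j=1,2\}\}.
$$
Then (A1) holds for $-1/\kappa<\eta<0$. If $n=2$, then $s_j(p)=\tanh(p\theta_j)/\tanh(p(\pi-\theta_j))$, so $\kappa=\max_j(2\pi-\alpha_j)/\alpha_j$. This is the endpoint of the essential spectrum found in \cite{PP,BZ}.

\begin{prop}\label{prop:U}
\begin{itemize}
\item[(i)] $[0,\infty)\subset\cU$ and $\zeta(0)=\nu$. For $\eta\ge0$ the eigenfunction $\psi$ is positive wherever $a>0$. For $\eta\ge0$ the cone $C_j$ also has a simple smallest eigenvalue, with exponent $\zeta_j>\nu$ and an eigenfunction $\psi_j$ which is positive wherever $a>0$.
\item[(ii)] If $n=2$, then $(-1/\kappa,0)\subset\cU$ and $\mu'(0)=c_*$, where $c_*$ is given in \eqref{kj}. On this interval $\zeta=i\xi$, where $\xi>0$ is the unique root of
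\beq\label{xi}
\artanh(|\eta|\coth\xi\theta_1)+\artanh(|\eta|\coth\xi\theta_2)=\xi\theta_0 .
\eeq
\item[(iii)] In the symmetric case with $n=3$, $(-1/\kappa,0)\subset\cU$. There is $k_*>\kappa$ such that $\zeta$ decreases from $1/2$ to $0$ as $k$ increases from $-\infty$ to $-k_*$, and $\zeta$ is purely imaginary and nonzero for $-k_*<k<-\kappa$.
\end{itemize}
\end{prop}

\pf
(i) For $\eta>0$ this is Sturm--Liouville theory. For $\eta=0$ the eigenvalues are those of the matrix interval with Neumann conditions at the edges, together with the Dirichlet eigenvalues of the sectors. For $C$ the smallest is $\mu=0$, with $\psi=1$ in the matrix. For $C_j$ the smallest is the first eigenvalue of the matrix interval, because that interval contains the mirror image of the sector and has a free end. It is positive, since $\psi_j$ vanishes on the axis. Both are simple because $\int a\psi^2d\omega>0$.

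(ii) At $\eta=0$, \eqref{hadamard} gives $\mu'(0)=(\theta_1^{-1}+\theta_2^{-1})/\theta_0=c_*$. Let $\eta=-s$ with $0<s<1/\kappa$, and let $\mu=-\xi^2\le0$ be an eigenvalue.

If $\psi$ vanished in the matrix at an angle $\vartheta<\theta_0$ from the edge of $C_2$, then $s=\tanh(\xi\theta_2)/\tanh(\xi\vartheta)>s_2(\xi)\ge1/\kappa$, with the limiting meaning if $\xi=0$. So $\psi$ has no zero there. In the matrix, $\psi'/\psi$ is negative at the left end and positive at the right end. Hence $\xi\ne0$ and $\psi$ is a multiple of $\cosh\xi(\theta-\theta_*)$. The edge conditions are then equivalent to \eqref{xi}.

Where it is defined, the left side of \eqref{xi} decreases in $\xi$ from $+\infty$ to a finite limit. So there is exactly one root, and $d\xi/ds>0$. By \eqref{hadamard} the eigenvalue is simple. This proves (A2).

(iii) Write $\eta=-s$ with $0<s<1$, and $\mu=-p^2$ with $\re p\ge0$. Since $p^2=\nu^2-z^2$, we have
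$$
2(\im p)^2=|p^2|-\re p^2\le|z|^2+\re z^2=2(\re z)^2 .
$$
The value $p=0$ gives no eigenvalue, since $\psi$ would be constant in the matrix. For $p\neq0$, let $T_1=p\psi/\psi'$ on $(0,\theta_2]$ for the solution vanishing at $0$. Let $T_2=-\psi'/(p\psi)$ on $[\theta_2,\pi/2]$ for the solution with $\psi'(\pi/2)=0$. As functions of the distance from their starting points, both satisfy $T'=p(1-T^2)-T\cot\theta$ and $T(0)=0$. With $T=\tanh\Theta$ this reads
$$
\Theta'=p-\tfrac12\cot\theta\,\sinh2\Theta,\qquad\Theta(0)=0 .
$$
The eigenvalue condition is $T_1T_2=s$ at $\theta_2$.

Suppose $0<\im p\le1/2$. Both intervals are shorter than $\pi/2$, so the imaginary part of the equation gives $0<\im\Theta<\pi/4$. The real part then shows that $\Theta$ stays finite. Hence $\im T_1>0$ and $\im T_2>0$, and $T_1T_2$ is not a positive number. The case $\im p<0$ follows by conjugation. So every exponent with $|\re z|\le1/2$ comes from some $p>0$.

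For $p>0$ we have $\partial_p\Theta>0$, and $\Theta$ increases from $0$ to $\infty$ with $p$. Thus $s(p):=T_1T_2$ maps $(0,\infty)$ onto $(0,1)$ with positive derivative. There is therefore exactly one such eigenvalue, and it is simple by \eqref{hadamard}. This proves (A2), with $\zeta=(1/4-p^2)^{1/2}$.

Put $k_*=1/s(1/2)>1$. We have $s_j(p)=T_1T_3$, where $T_3=-\psi'/(p\psi)$ for the solution vanishing at $\pi$. Since $T_3>0=T_2$ at $\pi/2$, comparison gives $s_j(p)>s(p)$. As $s(p)\to1$ when $p\to\infty$, it follows that $\inf_{p\ge1/2}s_j(p)>s(1/2)$. Hence $\kappa<k_*$.
\qed

For example, in the symmetric case with $n=2$ and $\alpha_j=\pi/2$, the exponents are the roots of $\tan^2(\pi z/4)=\eta$. Then
\beq\label{right}
\zeta=\frac4\pi\arctan k^{-1/2},
\eeq
and $\cU$ corresponds to all $k\notin[-3,0]$.

\section{Auxiliary problems on cones and their estimates}\label{sec:cone}

Let $\varpi(r)>0$ be a weight with $|r\varpi'|\lesssim\varpi$. Let $\cH_\varpi$ be the completion of $C_c^\infty(H)$ in the norm $\|v\|_\varpi=\|\varpi\nabla v\|_{L^2(dm)}$. We write $\cH^\gamma$ if $\varpi=r^{-\gamma}$, and $\cH=\cH^0$. Hardy's inequality in $\theta$ gives
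\beq\label{hardy}
\|\varpi v/y\|_{L^2(dm)}\lesssim\|v\|_\varpi .
\eeq
The function $r^{\nu+z}\psi$ belongs to $\cH^\gamma$ near $O$ if $\re z>\gamma$, and near infinity if $\re z<\gamma$.

Let $\cL_Gv=(f_1,f_2)$ be the pair of functionals of $\varphi$ in \eqref{eqv}. Let $\|\cL_Gv\|_\varpi$ be the sum of their norms dual to $\|\varphi\|_{1/\varpi}$. The target space of $\cL_G$ consists of the pairs with $f_1=\eta f_2$ on $C_c^\infty(G)$.

This space can be made independent of $\eta$. Let $\hat\varphi$ equal $\varphi$ in the matrix, and extend it into $G$ by a reflection and a cutoff in a thin collar of $\partial G$. We reflect in the angle along the conical parts and in $x$ near the far ends of the inclusions. The map
$$
(f_1,f_2)\longmapsto\big(\varphi\mapsto f_1(\hat\varphi)+f_2(\varphi-\hat\varphi)\big)
$$
identifies the target space with the dual of $\cH_{1/\varpi}$. With this identification, $\cL_G$ is an affine function of $\eta$ with values in the bounded operators between two fixed spaces.

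We use two operations repeatedly. First, by \eqref{hardy}, a cutoff $\chi$ satisfies
\beq\label{comm}
\|\cL_G(\chi v)-\chi\cL_Gv\|_\varpi\lesssim\|r\nabla\chi\|_\infty\|v\|_\varpi .
\eeq
If $\nabla\chi$ is bounded and has bounded support away from $O$, this commutator is also compact.

Second, we can straighten the geometry. Choose a compactly supported function $g$, smooth except at $O$, which is homogeneous of degree $0$ in $B_2$ and equals $(-1)^j/2$ on $D_j$. The map
$$
\Phi_\e(X)=X+\e g(X)(1,0)
$$
preserves $y$. Where $r\gg\e$, it is a diffeomorphism which takes $D$ to $\Omega$ and satisfies $\nabla\Phi_\e=I+O(\e/r)$. So it transforms $\cL_\Omega$ into $\cL_D$, up to a relative error $O(\e/r)$ in the coefficients. Using the homogeneous extension of $g$, we likewise get a map $\Phi$ which transforms $\cL_\Gamma$ into $\cL_C$ for large $r$, up to $O(1/r)$. It satisfies $\Phi_\e(\e X)=\e\Phi(X)$ for $\e X\in B_2$.

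\begin{lem}\label{lem:local}
Let $\eta\ne-1$. If $v\in\cH$ is supported in a fixed compact subset of $\overline H$ containing no vertex, then
$\|v\|_1\lesssim\|\cL_Gv\|_1+\|v\|_{L^2(dm)}$, locally uniformly in $\eta$.
\end{lem}

\pf
Commutators with cutoffs are compact, so we may assume that the support is small. Inside one phase, test with $\overline v$. Near an interface, flatten it and freeze the coefficients. At a point of the axis we flatten by a shift in $x$, which preserves $dm$.

Let $v^*$ be the reflection of $v|_G$ to the matrix side. Even test functions give $\int\nabla(v+\eta v^*)\cdot\nabla\varphi\,dm=f_1(\varphi)$, where the integral is over the matrix side. The function $v-v^*$ vanishes on the interface. For $\varphi$ supported in the matrix it satisfies $\int\nabla(v-v^*)\cdot\nabla\varphi\,dm=f_1(\varphi)-f_2(\varphi^*)$. So the gradients of $v+\eta v^*$ and $v-v^*$ are both bounded by $\|\cL_Gv\|_1$. Since $1+\eta\ne0$, so are those of $v$ and $v^*$.
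\qed

Given a simple eigenvalue with exponents $\pm\zeta$, let $\cS$ be the space of solutions $A(t)$ of $A''=\zeta^2A$. Its basis $\cosh\zeta t$, $\zeta^{-1}\sinh\zeta t$ is holomorphic in $\eta$, even where $\zeta=0$.

\begin{lem}\label{lem:cone}
Let $G$ be $C$, $C_1$ or $C_2$, and $\eta\ne-1$. Each vertical strip contains finitely many exponents, and they depend continuously on $\eta$.
\begin{itemize}
\item[(i)] If there is no exponent on $\re z=\gamma$, then $\cL_G$ is an isomorphism on $\cH^\gamma$.
\item[(ii)] Let $f$ belong to the target spaces for two such weights $\gamma_1<\gamma_2$. If there is no exponent between the two lines, the two solutions of $\cL_Gv=f$ coincide. If the only exponents there are $\zeta$, or $\pm\zeta$, coming from one simple eigenvalue with eigenfunction $\psi$, then the solutions differ by $r^\nu A(t)\psi(\theta)$ with $A\in\cS$. In the first case $A$ is a multiple of $e^{\zeta t}$.
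\end{itemize}
The solutions and $A$ depend boundedly on $f$ and holomorphically on $\eta$.
\end{lem}

\pf
This is Kondratiev's argument \cite{K,KMR}. The Laplace transform of $r^{-\nu}v$ in $t$ turns $\cL_G$ into the operator $\mathcal P(z)$ of \eqref{ode}. This is a Fredholm operator of index zero, affine in $z^2$ and in $\eta$.

Apply Lemma \ref{lem:local} to $\chi(t)r^{\nu+z}\phi(\theta)$ with $\chi\in C_c^\infty(\R)$. For $z$ in a vertical strip and with norms in $L^2(d\omega)$, we obtain
$$
\|\phi'\|+(1+|z|)\|\phi\|\lesssim\|\mathcal P(z)\phi\|_*+\|\phi\|,
$$
where $\|\cdot\|_*$ is dual to the norm on the left. For large $|\im z|$ the last term is absorbed. So $\mathcal P(z)^{-1}$ is meromorphic, and uniformly bounded in these norms for large $|\im z|$. This gives the first assertion, and Plancherel's theorem gives (i).

Near a simple eigenvalue, $\mathcal P(z)^{-1}$ is the sum of a holomorphic term and $\Pi(\eta)/(z^2-\zeta^2)$, where $\Pi(\eta)$ is holomorphic with range $\C\psi$. Moving the line of integration gives (ii). We integrate over one contour around the poles that are crossed, so the dependence on $\eta$ remains holomorphic when $\pm\zeta$ collide.
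\qed

For $\eta\in\cU$, choose $\gamma>\re\zeta$ such that $\pm\zeta$ are the only exponents of $C$ with $|\re z|\le\gamma$. Let $\cH_{\rm in}$ and $\cH_{\rm out}$ be the spaces with the weights $(1+r)^{-\gamma}$ and $(1+1/r)^\gamma$. Note that $\cH_{\rm out}\subset\cH\subset\cH_{\rm in}$.

\begin{lem}\label{lem:index}
For $\eta\in\cU$, the operators $\cL_\Gamma$ on $\cH_{\rm in}$, $\cL_D$ on $\cH_{\rm out}$ and $\cL_\Omega$ on $\cH$ are Fredholm, with indices $1$, $-1$ and $0$. If $\eta\notin(-\infty,0)$, then none of them has a nonzero solution in $\cH$, and $\cL_\Gamma$ is onto.
\end{lem}

\pf
Use a partition of unity. Lemma \ref{lem:cone} (i) applies at the separated vertices by (A1). It applies at $O$ for $D$, and after straightening it applies at infinity for $\Gamma$. At infinity the equations for $D$ and $\Omega$ are coercive. Together with Lemma \ref{lem:local}, this bounds $v$ by $\cL_Gv$ up to a compact term. So the operators are semi-Fredholm.

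The index is locally constant in $(\eta,\gamma)$ and $\cU$ is connected, so we may compute it at $\eta=1$. There the interfaces disappear, and the exponents are $\pm(\nu+1),\pm(\nu+2),\dots$. Separation of variables gives the stated indices, the kernel in $\cH_{\rm in}$ being spanned by $y^{n-1}$.

Let $\eta\notin(-\infty,0)$ and let $v\in\cH$ be a solution. Then $\int a|\nabla v|^2dm=0$, so $v=0$ in the matrix. The second equation in \eqref{eqv} then gives $v=0$ in $G$.

Finally, an element $\varphi$ of the cokernel of $\cL_\Gamma$ lies in $\cH$, and for all $v\in\cH$,
$$
\int a\nabla v\cdot\nabla\hat\varphi\,dm+\int_\Gamma\nabla v\cdot\nabla(\varphi-\hat\varphi)\,dm=0 .
$$
If $\eta\ne0$, then $\hat\varphi+(\varphi-\hat\varphi)/\eta$ is a solution in $\cH$. It vanishes, and hence so does $\varphi$. If $\eta=0$, take $\overline v=\varphi-\hat\varphi$ and then $\overline v=\varphi$.
\qed

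We define $\Sigma_\e$ to be the set of $\eta\in\C$ for which $\Omega$ has a nonzero solution in $\cH$. The energy argument above shows that $\Sigma_\e\subset(-\infty,0)$.

\section{Singular functions and a representation of the solution}\label{sec:rep}

Fix a radial cutoff $\chi$, equal to $1$ for $r\le1/2$ and to $0$ for $r\ge1$. Let $v_h$ be the stream function of $h$; for $h=x$ it is $y^{n-1}/(n-1)$. Put $Y_h=(1-\chi(r/R))v_h$, where $R$ is so large that $B_{R/2}$ contains the inclusions and the support of $g$. Solving \eqref{main} means finding a solution in $Y_h+\cH$. We write $\|h\|=\sup_{B_{2R}}|h|$.

\begin{lem}\label{lem:pos}
Let $\eta\ge0$, and call $v$ nonnegative if $v\ge0$ wherever $a>0$.
\begin{itemize}
\item[(i)] A real solution $v\in Y_x+\cH$ for $D$ or $\Omega$ is nonnegative.
\item[(ii)] Let $v$ be a nonnegative solution near the vertex of $C$ or $C_j$. Suppose that near the vertex $v$ belongs to $\cH^\gamma$, with $\gamma>\zeta$ or $\gamma>\zeta_j$ respectively. Then $v$ vanishes in the matrix near the vertex.
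\end{itemize}
\end{lem}

\pf
(i) For large $r$, $v/y^{n-1}$ is a harmonic function in $\R^{n+2}$ which tends to $1/(n-1)$. So $\min(v,0)$ has bounded support. Use it as a test function.

(ii) Consider $C$; the other case is the same. The function $f(t)=e^{-\nu t}\int av\psi\,d\omega$ satisfies $f''=\zeta^2f$, and $e^{-\gamma t}f$ is square integrable at $-\infty$. So $f=0$. The claim follows because $\psi>0$ wherever $a>0$.
\qed

\begin{lem}\label{lem:Z0}
There is a discrete subset $\cZ_0$ of $\cU$, disjoint from $[0,\infty)$, off which $\cL_\Gamma$ is onto and $\cL_D$ is bijective on $\cH_{\rm out}\oplus\C Y_x$.
\end{lem}

\pf
By Lemmas \ref{lem:cone} (ii) and \ref{lem:index}, these two properties do not depend on the choice of $\gamma$. Let $\eta\ge0$. Then $\cL_\Gamma$ is onto, and the second operator has index zero. If it had a kernel, Lemma \ref{lem:index} would give a real solution in $Y_x+\cH_{\rm out}$. By Lemma \ref{lem:pos} this solution would vanish in the matrix near $O$, and then in the whole matrix by analyticity. That is impossible. So both properties hold for $\eta\ge0$. Now apply the analytic Fredholm theorem in the connected set $\cU$.
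\qed

We next define the singular functions for $\eta$ in a small disk $N$ about a point $\eta_0\in\cU\setminus\cZ_0$. Put $\zeta_0=\zeta(\eta_0)$ and $\rho=|\re\zeta|$. Choose
$$
\re\zeta_0<\gamma<\gamma'<\re\zeta_0+\tfrac12
$$
so that $\pm\zeta_0$ are the only exponents with $|\re z|\le\gamma'$. If $\re\zeta_0>0$, choose $\gamma_1$ with $\max(0,\re\zeta_0-\frac12)<\gamma_1<\re\zeta_0$. If $\re\zeta_0=0$, put $\gamma_1=-\gamma$. In both cases $\gamma_1>\gamma-1$. For a small $\delta>0$ and a small $N$ we have
\beq\label{gap}
\gamma_1+2\delta<\rho<\gamma-2\delta .
\eeq

\emph{The inner function.} The kernel of $\cL_\Gamma$ in $\cH_{\rm in}$ is spanned by one function $W$. We normalize it by $\ell(W)=1$, where $\ell(v)=\int v\varphi_0\,dm$ with a suitable real $\varphi_0\in C_c^\infty(H)$. Then $W$ is holomorphic in $\eta\in N$. Cut off $W\circ\Phi$ to large $r$. Since the straightening error is $O(1/r)$ and $\gamma_1>\gamma-1$, the image of this function under $\cL_C$ belongs to the target spaces for both $\gamma$ and $\gamma_1$. Lemma \ref{lem:cone} (ii) gives, for large $r$,
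\beq\label{W}
W\circ\Phi=r^\nu A(t)\psi(\theta)+\widetilde W,\qquad A\in\cS,\quad\widetilde W\in\cH^{\gamma_1}.
\eeq
If $\re\zeta_0>0$, then $A$ is a multiple of $e^{\zeta t}$.

\emph{The outer functions.} For $B\in\cS$ put $F_B=\chi r^\nu B(t)\psi(\theta)$. Then $\cL_DF_B$ is supported in $1/2\le r\le1$. So there are unique $w_B\in\cH_{\rm out}$ and $\Lambda(B)\in\C$ such that
\beq\label{outer}
\cL_D\big(F_B+w_B+\Lambda(B)Y_x\big)=0 .
\eeq
They are linear in $B$ and holomorphic in $\eta$. The function $w_B$ is also bounded in the space $\cH_{\rm out}$ formed with $\gamma'$.

Rescaling $W$ by $\e$ replaces $A(t)$ with $A_\e(t):=A(t+L)$. We therefore define
\beq\label{d0}
d^0:=\Lambda(A_\e)=P\,\frac{\sinh\zeta L}{\zeta}+Q\cosh\zeta L,\qquad P=\Lambda(A'),\quad Q=\Lambda(A).
\eeq
If $\zeta\ne0$, then $d^0=P_+e^{\zeta L}+P_-e^{-\zeta L}$ with $P_\pm=(Q\pm P/\zeta)/2$. If $\re\zeta_0>0$, then $P_-=0$. We call $\eta_0$ \emph{degenerate} if one of the following holds at $\eta_0$:
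$$
\re\zeta_0>0\mbox{ and }P_+=0;\qquad \re\zeta_0=0\neq\zeta_0\mbox{ and }P_+P_-=0;\qquad\zeta_0=0\mbox{ and }P=0 .
$$
Let $\cZ$ consist of $\cZ_0$ and the degenerate points.

\begin{lem}\label{lem:Z}
The set $\cZ$ is discrete in $\cU$ and disjoint from $[0,\infty)$.
\end{lem}

\pf
Suppose $\re\zeta>0$. Then $P_+=p\,\Lambda(e^{\zeta t})$, where $p$ is the coefficient of $e^{\zeta t}$ in $A$. If $p=0$, repeated use of Lemma \ref{lem:cone} (ii) gives $W\in\cH$. If $\Lambda(e^{\zeta t})=0$, then \eqref{outer} gives a nonzero solution for $D$ in $\cH$. By Lemma \ref{lem:index}, $P_+\ne0$ unless $\eta\in(-\infty,0)$.

Near any point of $\cU$, including those of $\cZ_0$, the functions $P_\pm$ can be chosen meromorphic in $\eta$, or in $\zeta$ if $\zeta_0=0$. If $\re\zeta_0>0$, we have just seen that $P_+\not\equiv0$. If $\re\zeta_0=0$, then by \eqref{muprime} there are non-real $\eta$ nearby at which the local branch of $\zeta$ has real part of either sign. So neither $P_+$ nor $P_-$ vanishes identically. Hence degenerate points do not accumulate in $\cU$.

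The only point of $[0,\infty)$ with $\re\zeta=0$ is $\eta=0$ for $n=2$. There $\zeta=0$, $\psi=1$ in the matrix, and $P=A'(0)\Lambda(1)$.

Suppose $A'(0)=0$. By \eqref{W}, $W$ equals a constant plus a decaying term in the matrix. Test the equation with $\chi(r/T)\overline W$ and let $T\to\infty$. This gives $\nabla W=0$ in the matrix, so $W=0$ there. Then $A=0$ and $W\in\cH$, contradicting Lemma \ref{lem:index}.

Suppose $\Lambda(1)=0$. Then $v=F_1+w_1$ is a solution, and in the matrix near $O$ it equals $1+w_1$. Test with $(1-\chi(r/T))\overline v$ and let $T\to0$. This gives $v=0$ in the matrix, which is incompatible with $w_1\in\cH_{\rm out}$. Thus $P\neq0$.
\qed

Let $\|\cdot\|_\e$ denote the norm with the weight $(1+1/(r+\e))^\gamma$, and put $W_\e(X)=\e^\nu W(X/\e)$. This scaling preserves $\int|\nabla W|^2dm$.

\begin{prop}\label{prop:rep}
Let $\eta_0\in\cU\setminus\cZ_0$. If $N$, $\delta$ and $\e$ are small, then for $\eta\in N$ there is a solution for $\Omega$ of the form
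\beq\label{q}
q_\e=\chi W_\e+w_\e+d_\e Y_x,\qquad\|w_\e\|_\e\lesssim L\e^{-\rho},\qquad d_\e=d^0+O(\e^{\delta-\rho}).
\eeq
The number $d_\e$ is holomorphic in $\eta$, and its zeros are the points of $\Sigma_\e\cap N$. If $d_\e\ne0$, the stream function of the solution to \eqref{main} is
\beq\label{rep}
v=\frac{b}{d_\e}\,q_\e+Y_h-bY_x+w,\qquad |b|+\|w\|_\e\lesssim\|h\| .
\eeq
For $h=x$ it is $v=q_\e/d_\e$.
\end{prop}

\pf
Put $\ell_\e(v)=\ell(\e^{-\nu}v(\e\,\cdot))$. We first prove that every $v=cY_x+w$ with $w\in\cH$ satisfies
\beq\label{apriori}
|c|+\|w\|_\e\lesssim\|\cL_\Omega v\|_\e+\e^{-\gamma}|\ell_\e(v)| .
\eeq
Let $\chi_\e$ be a radial cutoff which is $0$ for $r\le\e^{2/3}$ and $1$ for $r\ge\e^{1/3}$, with $|r\nabla\chi_\e|\lesssim1/L$.

On the support of $1-\chi_\e$ we have $\Omega=\e\Gamma$, and the weight is comparable to $\e^{-\gamma}(1+r/\e)^{-\gamma}$. Since $(\cL_\Gamma,\ell)$ is invertible, scaling gives
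$$
\|(1-\chi_\e)w\|_\e\lesssim\|\cL_\Omega((1-\chi_\e)v)\|_\e+\e^{-\gamma}|\ell_\e(v)| .
$$
On the support of $\chi_\e$ the weight is comparable to that of $\cH_{\rm out}$, and the straightening error is $O(\e^{1/3})$. Lemma \ref{lem:Z0} gives
$$
|c|+\|\chi_\e w\|_\e\lesssim\|\cL_\Omega(\chi_\e v)\|_\e+\e^{1/3}\|w\|_\e .
$$
By \eqref{comm} the commutators with $\chi_\e$ are $O(\|w\|_\e/L)$. Adding the two estimates and absorbing these terms proves \eqref{apriori}.

By Lemma \ref{lem:index}, $(\cL_\Omega,\ell_\e)$ has index zero on $\cH\oplus\C Y_x$. By \eqref{apriori} it is invertible. So the solutions in this space are the multiples of a single function $q_\e$ with $\ell_\e(q_\e)=1$, and $q_\e$ is holomorphic in $\eta$. Let $d_\e$ be its coefficient of $Y_x$. Then $d_\e=0$ exactly when $\eta\in\Sigma_\e$.

We compare $q_\e$ with
$$
q^0=\chi W_\e+(\chi_\e w_{A_\e})\circ\Phi_\e^{-1}+d^0Y_x ,
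$$
which satisfies $\ell_\e(q^0)=1$. The coefficients of $A_\e$ in the basis of $\cS$ are $O(L\e^{-\rho})$. Hence so is the norm of $w_{A_\e}$ for both $\gamma$ and $\gamma'$.

The functional $\cL_\Omega(\chi W_\e)$ is supported in $1/2\le r\le1$. By \eqref{W}, after straightening it differs from $\cL_DF_{A_\e}$ by $O(\e^{-\gamma_1}+L\e^{1-\rho})$. By \eqref{outer}, the image of the other two terms of $q^0$ is $-\cL_DF_{A_\e}$, up to two errors. Straightening contributes $O(L\e^{1/3-\rho})$. The cutoff $\chi_\e$ changes $w_{A_\e}$ only where $r\le\e^{1/3}$, so it contributes $O(L\e^{(\gamma'-\gamma)/3-\rho})$. In view of \eqref{gap}, we get $\|\cL_\Omega q^0\|_\e\lesssim\e^{\delta-\rho}$ for small $\delta$. Applying \eqref{apriori} to $q_\e-q^0$ proves \eqref{q}.

Finally, solve $\cL_\Omega(-bY_x+w)=-\cL_\Omega Y_h$ with $\ell_\e(w)=0$. The right side is supported in a fixed annulus and is $O(\|h\|)$, so \eqref{apriori} gives the bound in \eqref{rep}. The function $v$ in \eqref{rep} is a solution in $Y_h+\cH$, and it is unique because $\eta\notin\Sigma_\e$.
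\qed

\section{Estimates for the field enhancement}\label{sec:main}

We begin with the resonances. Let $\mathcal B=\{\eta\in\cU:\re\zeta=0\}$, a subset of $(-\infty,0]$, and write $\zeta=i\xi$ with $\xi\ge0$ on $\mathcal B$. By Proposition \ref{prop:U}, $\mathcal B$ contains $(-1/\kappa,0]$ if $n=2$, and $(-1/\kappa,-1/k_*]$ in the symmetric case with $n=3$.

\begin{thm}\label{thm:res}
The following holds for small $\e$.
\begin{itemize}
\item[(i)] A given compact subset of $\cU\setminus(\mathcal B\cup\cZ)$ does not meet $\Sigma_\e$. In particular, if $n\ge3$ there is no resonance with $|k|\ge k_0$, where $k_0$ is independent of $\e$.
\item[(ii)] Let $\eta_0\in\mathcal B\setminus\cZ$ and $\zeta_0\ne0$. There are $\delta>0$ and a real-analytic function $\vartheta$, both independent of $\e$, such that the points of $\Sigma_\e$ near $\eta_0$ are indexed by consecutive integers $j$ and satisfy
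$$
\xi(\eta_j)L+\vartheta(\eta_j)=\pi j+O(\e^\delta).
$$
\item[(iii)] Let $\eta_0\in\mathcal B\setminus\cZ$ and $\zeta_0=0$. The same holds with a real-analytic function $L_0$ and
$$
\xi(\eta_j)\big(L+L_0(\eta_j)\big)=\pi j+O(\e^\delta),\qquad j=1,2,\dots.
$$
For $n=2$ this applies to $\eta_0=0$, and $k_j=1/\eta_j$ satisfies \eqref{kj}.
\end{itemize}
Consequently, an interval $[\eta',\eta'']\subset\mathcal B\setminus\cZ$ contains $\pi^{-1}L\,|\xi(\eta'')-\xi(\eta')|+O(1)$ points of $\Sigma_\e$.
\end{thm}

We prove this together with the following estimate, in which $M_\e$ is defined by \eqref{M}.

\begin{lem}\label{lem:d}
Near every $\eta_0\in\cU\setminus\cZ$ we have $\e^{-n/2}|d_\e|^{-1}\simeq M_\e(k)$.
\end{lem}

\noindent{\sl Proofs of Theorem \ref{thm:res} and Lemma \ref{lem:d}}. \
We apply Proposition \ref{prop:rep} in $N$ and estimate in a smaller disk. Points of $\Sigma_\e\setminus N$ are then at distance $\gtrsim1$.

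If $\re\zeta_0>0$, then $d_\e=\e^{-\zeta}(P_++O(\e^\delta))$ with $P_+\neq0$. So $N$ contains no resonance, $\tau\simeq1$, and both assertions follow.

In the other two cases we use the following consequence of Rouch\'e's theorem. Suppose that $F$ is holomorphic and
\beq\label{F}
F(z)=\sinh z+O(\e^\delta e^{|\re z|}).
\eeq
Then, away from the boundary of its domain, $F$ has exactly one zero $z_j=i\pi j+O(\e^\delta)$ near each $i\pi j$ and no others, and
\beq\label{Fest}
|F(z)|\simeq e^{|\re z|}\min\{1,\dist(z,\{z_j\})\}.
\eeq

Let $\re\zeta_0=0\ne\zeta_0$. Define $\vartheta$ by $P_+/P_-=-e^{2i\vartheta}$. For real $\eta$ the functions $W$, $\psi$ and $A$ are real, so $P_-=\overline{P_+}$ and $\vartheta$ is real. Up to a nonvanishing factor independent of $\e$, $d^0$ equals $\sinh z$ with $z=\zeta L+i\vartheta$. By \eqref{muprime}, $z$ is a holomorphic coordinate in $N$, and it multiplies distances by a factor comparable to $L$. By \eqref{q}, $d_\e$ has the form \eqref{F} up to the same nonvanishing factor. Its zeros are real because $\Sigma_\e$ is real. This proves (ii), and \eqref{Fest} becomes
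$$
|d_\e|\simeq\e^{-\rho}\min\{1,L\dist(\eta,\Sigma_\e)\}.
$$
Since $\tau\simeq1$, this is the assertion of the lemma.

Let $\zeta_0=0$. Since $P\ne0$, the equation $\tanh(\zeta L_0)=\zeta Q/P$ defines a holomorphic function $L_0(\eta)$ which is real for real $\eta$. With $z=\zeta(L+L_0)$ we have
$$
d^0=(P^2-\zeta^2Q^2)^{1/2}\,\zeta^{-1}\sinh z .
$$
By \eqref{muprime}, $\zeta^2$ is a holomorphic coordinate for $\eta$. So $F=\zeta d_\e(P^2-\zeta^2Q^2)^{-1/2}$ is an odd function of $z$ of the form \eqref{F}. Its zero $z_0=0$ comes from the factor $\zeta$. The pairs $z_{\pm j}=\pm z_j$, $j\ge1$, give the resonances. This proves (iii). For $n=2$, \eqref{kj} follows from $\xi^2=-c_*\eta+O(\eta^2)$.

It remains to estimate $d_\e$ in this case. If $|z|\le1$, then $|d_\e|\simeq L$, $\tau\simeq1/L$ and $\dist(\eta,\Sigma_\e)\simeq L^{-2}$. If $|z|\ge1$, then $\tau\simeq|\zeta|$ and $|\eta-\eta_j|\simeq L^{-2}|z-z_j||z+z_j|$, and we use \eqref{Fest}. In both ranges we obtain
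$$
|d_\e|\simeq\frac{\e^{-\rho}}{\tau}\min\Big\{1,\frac{L\dist(\eta,\Sigma_\e)}{\tau}\Big\},
$$
which is again the assertion of the lemma.

Finally, $\xi$ is monotone on every interval of $\mathcal B$ by \eqref{muprime}. The counting formula follows from (ii) and (iii) by a finite covering.
\qed

We can now prove the main theorem. Let $\mathcal E_\e(u)$ be the root mean square of $|\nabla u|$ over the gap $B_\e\setminus\Omega\subset\R^n$. Let $J_k=y^{-2\nu}(\partial_yW,-\partial_xW)$ be the field of the inner function.

\begin{thm}\label{thm:main}
Let $\mathcal K$ be a compact subset of $\cU\setminus\cZ$. There are $\e_0,\delta>0$ such that for $\e<\e_0$ and $1/k\in\mathcal K\setminus\Sigma_\e$, problem \eqref{main} has a unique solution in the symmetry class under consideration, and the following holds.
\begin{itemize}
\item[(i)] $\mathcal E_\e(u)\lesssim\|h\|\,M_\e(k)$.
\item[(ii)] If $h=x$, then $\mathcal E_\e(u)\simeq M_\e(k)$. Moreover, for every fixed $T$,
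\beq\label{profile}
\nabla u(\e X)=a_\e\big(J_k(X)+O(\e^\delta)\big)\quad\mbox{in }L^2(B_T\setminus\Gamma),\qquad|a_\e|\simeq M_\e(k).
\eeq
\end{itemize}
\end{thm}

\pf
By compactness it suffices to work near one point $\eta_0$. On $B_{T\e}$ the weight of $\|\cdot\|_\e$ is comparable to $\e^{-\gamma}$, and $Y_x=Y_h=0$. So \eqref{q} and \eqref{gap} give
\beq\label{close}
\|\nabla(q_\e-W_\e)\|_{L^2(B_{T\e},dm)}\lesssim L\e^{\gamma-\rho}\lesssim\e^\delta .
\eeq
For $h=x$ we have $v=q_\e/d_\e$. Now \eqref{stream} gives \eqref{profile} with $a_\e=\e^{-n/2}/d_\e$, and $|a_\e|\simeq M_\e$ by Lemma \ref{lem:d}.

Since $\eta_0$ is not degenerate, $A\ne0$. Also $\psi$ does not vanish identically in the matrix. By \eqref{W}, $W$ is not identically zero in the matrix. The matrix is connected, so by analyticity $\|J_k\|_{L^2(B_1\setminus\Gamma)}\simeq1$. This proves (ii).

For general $h$, the term $w$ in \eqref{rep} contributes $O(\|h\|\e^{\gamma-n/2})$ to $\mathcal E_\e(u)$. Since $M_\e\ge\e^{\rho-n/2}/L$, (i) follows.
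\qed

At the vertices the enhancement is multiplied by the corner singularity. For $\eta$ near $[0,\infty)$, let $\zeta_j(\eta)$ be the continuation of the exponent in Proposition \ref{prop:U} (i), and put $\beta_j=\zeta_j-\nu$.

\begin{thm}\label{thm:vertex}
Every compact subset of $[0,\infty)$ has a complex neighborhood $\mathcal N$ with the following property. There is $c_0>0$ such that for small $\e$, $1/k\in\mathcal N\setminus\Sigma_\e$ and $h=x$,
$$
|\nabla u(X)|\simeq M_\e(k)\Big(\frac{|X-V_j|}{\e}\Big)^{\re\beta_j-1}\qquad\mbox{for all }X\in B_{c_0\e}(V_j)\setminus\overline\Omega,\quad j=1,2 .
$$
\end{thm}

\pf
We work near a point $\eta_0\ge0$ and use polar coordinates centered at $S_j$. The function $\tilde q_\e(X)=\e^{-\nu}q_\e(\e X)$ is a solution for the single cone $\Gamma_j$ in $B_{1/2}(S_j)$. Apply Lemma \ref{lem:cone} (ii) to a cutoff of it, with the weights $0$ and $\gamma_2$, where $\gamma_2$ is slightly larger than $\zeta_j(\eta_0)$. Near $S_j$ this gives
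$$
\tilde q_\e=c_\e r^{\nu+\zeta_j}\psi_j(\theta)+\tilde w,\qquad\|\tilde w\|_{\cH^{\gamma_2}}\lesssim1 .
$$
By \eqref{close}, $c_\e=c(\eta)+O(\e^\delta)$, where $c(\eta)$ is the corresponding coefficient of $W$.

At $\eta_0$ the function $q_\e/d_\e$ is nonnegative by Lemma \ref{lem:pos} (i), and $d_\e$ is real. By \eqref{close}, either $W$ or $-W$ is nonnegative. Since $W$ does not vanish identically in the matrix, Lemma \ref{lem:pos} (ii) gives $c(\eta_0)\ne0$. Hence $|c_\e|\simeq1$ near $\eta_0$.

The remainder $\tilde w$ is itself a solution near $S_j$, so we can use local regularity on dyadic annuli. Away from the axis, the estimates of \cite{ADN} apply to the conditions $v_+=v_-$ and $\partial_Nv_+=\eta\,\partial_Nv_-$. These conditions are complementing for $\eta\ne-1$, uniformly near $\eta_0$. Near the axis, the field of $\tilde w$ is the gradient of a harmonic function in $\R^n$. Thus $y^{-2\nu}|\nabla\tilde w|\lesssim r^{\gamma_2-\nu-1}$ in the matrix.

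The field of $r^{\nu+\zeta_j}\psi_j$ has modulus
$$
r^{\re\beta_j-1}(\sin\theta)^{-2\nu}\big(|\nu+\zeta_j|^2|\psi_j|^2+|\psi_j'|^2\big)^{1/2}.
$$
The angular factor is comparable to $1$ in the matrix. Indeed, $\psi_j$ and $\psi_j'$ have no common zero there, and $|\psi_j'|\simeq(\sin\theta)^{2\nu}$ near the axis. So this term dominates for $r\le c_0$. Multiplying by $|a_\e|\simeq M_\e$ completes the proof.
\qed

For $n=2$ and $k=\infty$ we have $\zeta=0$, $\dist(0,\Sigma_\e)\simeq L^{-2}$ and $\beta_j=\pi/(2\pi-\alpha_j)$. Theorem \ref{thm:vertex} then reduces to \eqref{KY}. The other consequences listed in the Introduction follow by inserting Proposition \ref{prop:U} and Theorem \ref{thm:res} into \eqref{M}. For instance, if $n=2$ and $\eta=\eta_j(1+i/q)$ with $q\ge j$, then $\tau\simeq j/L$, $\dist(\eta,\Sigma_\e)\simeq\tau^2/q$ and $L\re\zeta\lesssim1$. This gives $M_\e\simeq q/(\e L)$.

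\section{A lower estimate of the exponent for arbitrary shapes}\label{sec:shape}

It is natural to ask whether another planar shape made of the same material concentrates the field more strongly. For $k>0$, Piccinini and Spagnolo \cite{PS} showed that \eqref{right} is the smallest possible H\"older exponent. They used the following inequality. If $b$ and $f$ are $2\pi$-periodic, $1\le b\le K$ and $\int_0^{2\pi}bf=0$, then
\beq\label{PS}
\int_0^{2\pi}b|f|^2\le\lambda_K^{-2}\int_0^{2\pi}b|f'|^2,\qquad\lambda_K=\frac4\pi\arctan K^{-1/2}.
\eeq
Their argument adapts to lossy metals.

\begin{thm}\label{thm:shape}
Let $k=|k|e^{i\phi}$ with $|k|\ge1$ and $|\phi|<\pi$. Let $\sigma$ be any measurable function on the disk $B_1\subset\R^2$ with values in $\{1,k\}$. If $u\in H^1(B_1)$ solves $\nabla\cdot(\sigma\nabla u)=0$, then
$$
\int_{B_r}|\sigma||\nabla u|^2\le r^{2\lambda}\int_{B_1}|\sigma||\nabla u|^2\quad(0<r<1),\qquad\lambda=\lambda_{|k|}\cos\frac\phi2 .
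$$
The exponent \eqref{right} of the right-angled bow-tie satisfies $\re\zeta=\lambda\,(1+O(1/|k|))$ as $|k|\to\infty$, uniformly in $\phi$.
\end{thm}

\pf
Let $I(r)$ be the integral on the left, and let $c$ be the mean of $u$ on $\partial B_r$ with the weight $|\sigma|$. We have $\re(e^{-i\phi/2}\sigma)=|\sigma|\cos(\phi/2)$. So for almost every $r$, Green's formula and \eqref{PS} give
$$
\cos\frac\phi2\,I(r)=\re\int_{\partial B_r}e^{-i\phi/2}\sigma\,\partial_ru\,\overline{(u-c)}\,ds\le\frac{r}{2\lambda_{|k|}}\,I'(r).
$$
Integration gives the first assertion. The second follows from
$$
\re\arctan k^{-1/2}=\frac12\arctan\frac{2|k|^{-1/2}\cos(\phi/2)}{1-|k|^{-1}}\qquad(|k|>1).
$$
\qed

In particular, if a disk of radius comparable to $\e$ lies in the gap of any planar structure, then for fixed $k$ and bounded energy the field at its center is $O(\e^{\lambda-1})$. By Theorem \ref{thm:main}, the right-angled bow-tie attains $\e^{\re\zeta-1}$.

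\section*{Conclusion}

The field in the gap of a bow-tie structure is given, up to constant factors, by the single expression \eqref{M}. It contains the dielectric power law, the logarithm of the planar perfect conductor, and the plasmon resonances, whose positions are given by Theorem \ref{thm:res}. Some cases are not covered. We do not treat $k$ in the essential spectrum of the vertices, the discrete set $\cZ$, or values of $k$ at which two leading exponents compete. We also assume axial symmetry throughout. It would be interesting to remove these restrictions, and to pass from the quasi-static problem to Maxwell's equations.

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, Gradient estimates for solutions to the conductivity problem, Math. Ann. 332 (2005), 277--286.

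\bibitem{BLY} E.S. Bao, Y.Y. Li and B. Yin, Gradient estimates for the perfect conductivity problem, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{BM} V. Bille-Lauridsen and J. M{\o}rk, The dielectric bowtie effect: classical electromagnetic edge singularities in subwavelength cavities, arXiv:2607.11613.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel and P. Ciarlet, Jr., T-coercivity for scalar interface problems between dielectrics and metamaterials, ESAIM Math. Model. Numer. Anal. 46 (2012), 1363--1387.

\bibitem{BDTZ} E. Bonnetier, C. Dapogny, F. Triki and H. Zhang, The plasmonic resonances of a bowtie antenna, Anal. Theory Appl. 35 (2019), 85--116.

\bibitem{BZ} E. Bonnetier and H. Zhang, Characterization of the essential spectrum of the Neumann--Poincar\'e operator in 2D domains with corner via Weyl sequences, Rev. Mat. Iberoam. 35 (2019), 925--948.

\bibitem{CCN} L. Chesnel, X. Claeys and S.A. Nazarov, A curious instability phenomenon for a rounded corner in presence of a negative material, Asymptot. Anal. 88 (2014), 43--74.

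\bibitem{DY} H. Dong and Z. Yang, Recent developments on elliptic equations from composites, arXiv:2604.03584.

\bibitem{HP} J. Helsing and K.-M. Perfekt, The spectra of harmonic layer potential operators on domains with rotationally symmetric conical points, J. Math. Pures Appl. 118 (2018), 235--287.

\bibitem{KY} H. Kang and K. Yun, Optimal estimates of the field enhancement in presence of a bow-tie structure of perfectly conducting inclusions in two dimensions, arXiv:1707.00098.

\bibitem{KY2} H. Kang and K. Yun, Precise estimates of the field excited by an emitter in presence of closely located inclusions of a bow-tie shape, arXiv:1810.08945.

\bibitem{K} V.A. Kondratiev, Boundary-value problems for elliptic equations in domains with conical or angular points, Trans. Moscow Math. Soc. 16 (1967), 227--313.

\bibitem{KMR} V.A. Kozlov, V.G. Maz'ya and J. Rossmann, {\sl Elliptic boundary value problems in domains with point singularities}, Amer. Math. Soc., Providence, RI, 1997.

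\bibitem{LV} Y.Y. Li and M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{MNP} V. Maz'ya, S. Nazarov and B. Plamenevskij, {\sl Asymptotic theory of elliptic boundary value problems in singularly perturbed domains}, Vol. I, Birkh\"auser, Basel, 2000.

\bibitem{PP} K.-M. Perfekt and M. Putinar, The essential spectrum of the Neumann--Poincar\'e operator on a domain with corners, Arch. Ration. Mech. Anal. 223 (2017), 1019--1033.

\bibitem{PS} L.C. Piccinini and S. Spagnolo, On the H\"older continuity of solutions of second order elliptic equations in two variables, Ann. Scuola Norm. Sup. Pisa (3) 26 (1972), 391--402.

\bibitem{Y} K. Yun, Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape, SIAM J. Appl. Math. 67 (2007), 714--730.

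\end{thebibliography}
\end{document}
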